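\documentclass[prd,twocolumn,amssymb,10pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\PT}{{\mathcal{PT}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Dom}{{\rm Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A closed-form metric operator for the imaginary cubic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siegl and Krej\v{c}i\v{r}\'{i}k proved that the imaginary cubic oscillator
has a complete set of eigenfunctions and a bounded metric,
but no Riesz basis of eigenfunctions and no bounded metric with bounded inverse.
We give a short self-contained proof.
Its main step is to write down a bounded metric as an integral operator
with an elementary kernel.
Completeness then follows from the Schwarz inequality.
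The reality and algebraic simplicity of the eigenvalues,
which were inputs of the original proof, follow as well.
The negative statements, together with the superpolynomial growth
of the resolvent, are checked on Gaussian wave packets.
\end{abstract}

\maketitle

\section{Introduction}

The imaginary cubic oscillator
\begin{equation}\label{H}
  H=-\frac{\dd^2}{\dd x^2}+ix^3
  \qquad\text{in } L^2(\R)
\end{equation}
has been the basic example of $\PT$-symmetric quantum mechanics
since the work of Bender and Boettcher~\cite{BB}.
To interpret it as a Hamiltonian,
one looks for an inner product $\langle\cdot,\Theta\,\cdot\rangle$
in which it is symmetric~\cite{Dieudonne,SGH}.
By a \emph{bounded metric} we mean a bounded operator~$\Theta$
which satisfies $\langle\psi,\Theta\psi\rangle>0$ for $\psi\neq0$,
maps $\Dom(H)$ into $\Dom(H^\dagger)$, and obeys
\begin{equation}\label{quasi}
  \Theta H\psi=H^\dagger\Theta\psi,
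  \qquad \psi\in\Dom(H).
\end{equation}
The purpose of this note is to give a simpler proof of the following
theorem of Siegl and Krej\v{c}i\v{r}\'{i}k~\cite{SK}.
\begin{enumerate}
\item
\emph{The operator $H$ has a bounded metric.}
\item
\emph{Its eigenfunctions are complete in $L^2(\R)$.}
\item
\emph{No bounded metric for $H$ has a bounded inverse.}
The eigenfunctions are not a Riesz basis,
and no bounded and boundedly invertible similarity makes~$H$ self-adjoint.
\item
\emph{The pseudospectrum of $H$ is non-trivial.}
If $\Re z>0$ and $\Im z\neq0$, then $\|(H-\sigma z)^{-1}\|$
grows faster than every power of~$\sigma$ as $\sigma\to+\infty$.
\end{enumerate}

The proof in~\cite{SK} combines five substantial results.
These are the reality of the eigenvalues~\cite{DDT,Shin},
their algebraic simplicity~\cite{Trinh},
the trace-class property of the resolvent~\cite{Trace},
the completeness theorem for dissipative trace-class
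operators~\cite[Thm.~VII.8.1]{GGK},
and the semiclassical theorem of Davies~\cite{Davies}.
The metric is obtained from completeness, as a series over eigenfunctions.
The first two inputs have since been reproved~\cite{GG,Ramond},
again by way of asymptotics of solutions in Stokes sectors
and the theory of entire functions.
The negative statements have been sharpened and extended
in~\cite{Henry,KSTV,KS}.

We need none of these results, because we start from the metric.
We show that one can take
$(\Theta\psi)(x)=\int_\R K(x,y)\psi(y)\,\dd y$ with
\begin{equation}\label{K}
\begin{gathered}
  K(x,y)=\frac1\tau\exp\Big(\frac25\,\tau^5-xy\,\tau\Big),
  \\
  \tau:=\sqrt{i(y-x)}.
\end{gathered}
\end{equation}
(All fractional powers are principal.)
One mixed derivative of~$K$ gives~\eqref{quasi},
and one mixed derivative of the exponent gives the positivity.
Beyond calculus and basic operator theory,
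we use only Rellich's compactness criterion and Schur's product theorem.

Formula~\eqref{K} and the proof of its positivity
are, to our knowledge, new. The surrounding ideas are not.
Mostafazadeh~\cite{Most1} formulated~\eqref{quasi}
as a wave equation for the kernel.
For the potential~$ix^3$, perturbative metrics were computed
in~\cite{Most2,SG}, and exact ones are known for some other
cubic Hamiltonians~\cite{AF}.
The closest analogues of~\eqref{K} that we know are the Airy kernels
which commute with the self-adjoint quartic oscillator,
due to Truong~\cite{Truong} and to Halln\"as and Langmann~\cite{HL}.
The passage from a metric to completeness is the classical argument
for symmetrizable operators~\cite{Krein,Lax,Dieudonne}.
For statements 3 and~4 we keep the strategy of~\cite{SK,Davies},
but carry it out with Gaussians multiplied by polynomials,
a standard semiclassical device~\cite{Hagedorn}.

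Section~\ref{Sec.general} derives the general consequences of having a metric.
Section~\ref{Sec.cubic} proves statements 1--4,
and Section~\ref{Sec.end} comments on the scope of the method.

\section{Consequences of a bounded metric}\label{Sec.general}

In this section $H$ is any closed, densely defined operator in a Hilbert space
such that $R:=(H+1)^{-1}$ exists and is compact.
Its spectrum then consists of eigenvalues,
and~\eqref{quasi} is equivalent to
\begin{equation}\label{quasiR}
  \Theta R=R^\dagger\Theta .
\end{equation}
Inner products are linear in the second argument.

\subsection{Spectrum}\label{Sec.spectrum}

\emph{If $H$ has a bounded metric, its eigenvalues are real
and have no Jordan blocks.}
Indeed, let $H\psi=\lambda\psi$ with $\psi\neq0$. By~\eqref{quasi},
\[
  \lambda\langle\psi,\Theta\psi\rangle
  =\langle\psi,\Theta H\psi\rangle
  =\langle H\psi,\Theta\psi\rangle
  =\bar\lambda\langle\psi,\Theta\psi\rangle,
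\]
so $\lambda$ is real.
If $\psi=(H-\lambda)\chi$ for some~$\chi$, then
$\langle\psi,\Theta\psi\rangle=\langle\chi,\Theta(H-\lambda)\psi\rangle=0$,
which is impossible.

\subsection{Eigenvectors}\label{Sec.vectors}

\emph{If $H$ has a bounded metric, the eigenvectors of~$H^\dagger$ are complete.}
For every eigenvector~$\psi$ of~$H$,
the vector~$\Theta\psi$ is an eigenvector of~$H^\dagger$.
Let~$M$ be the orthogonal complement of all these vectors~$\Theta\psi$.
It is invariant under~$R$ by~\eqref{quasiR}.
It contains no eigenvector of~$H$, since $\langle\Theta\psi,\psi\rangle>0$.
The compact operator $R|_M$ therefore has no non-zero eigenvalue,
and so $\|R^jf\|^{1/j}\to0$ for every $f\in M$.

Suppose that $0\neq f\in M$ and put
$m_j:=\langle R^jf,\Theta R^jf\rangle^{1/2}$.
These numbers are positive because $R$ is injective.
By~\eqref{quasiR} and the Schwarz inequality for
$\langle\cdot,\Theta\,\cdot\rangle$,
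\[
  m_j^2=\langle R^{j-1}f,\Theta R^{j+1}f\rangle\leq m_{j-1}m_{j+1}.
\]
Thus the ratios $m_{j+1}/m_j$ do not decrease, and
\[
  m_0\,(m_1/m_0)^j\leq m_j\leq\|\Theta\|^{1/2}\|R^jf\|.
\]
Taking $j$-th roots gives a contradiction. Hence $M=\{0\}$.

\subsection{Pseudospectrum}\label{Sec.pseudo}

If $\Omega H\Omega^{-1}$ is self-adjoint for some
bounded and boundedly invertible~$\Omega$, then
\begin{equation}\label{upper}
  \|(H-z)^{-1}\|\leq\frac{\|\Omega\|\,\|\Omega^{-1}\|}{|\Im z|},
  \qquad z\notin\R.
\end{equation}
We recall two well-known situations in which such an~$\Omega$
exists~\cite{SK,KSTV}.

\emph{A bounded metric with bounded inverse implies~\eqref{upper}.}
Take $\Omega:=\Theta^{1/2}$.
Then $\Omega R\Omega^{-1}=\Omega^{-1}(\Theta R)\Omega^{-1}$
is self-adjoint by~\eqref{quasiR},
and so is its inverse $\Omega H\Omega^{-1}+1$.

\emph{A Riesz basis of eigenvectors~$\psi_n$ with real eigenvalues~$\lambda_n$
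implies~\eqref{upper}.}
For such a basis, $\sum_n|\langle\psi_n,f\rangle|^2$
is bounded above and below by positive multiples of~$\|f\|^2$.
This means that $S:=\sum_n\psi_n\langle\psi_n,\cdot\rangle$
is positive, bounded and boundedly invertible.
The operator $RS=\sum_n(\lambda_n+1)^{-1}\psi_n\langle\psi_n,\cdot\rangle$
is self-adjoint, that is, $RS=SR^\dagger$.
Hence $S^{-1}$ is a bounded metric with bounded inverse.

\section{Imaginary cubic oscillator}\label{Sec.cubic}

As in~\cite{SK}, the domain of~\eqref{H} consists of all $\psi\in L^2(\R)$
with $-\psi''+ix^3\psi\in L^2(\R)$.
We need three standard facts~\cite{EE,CGM}:
$C_0^\infty(\R)$ is a core of~$H$;
the inverse $(H+1)^{-1}$ exists and is compact;
and $H^\dagger=\T H\T$, where $\T$ is complex conjugation.
Their proofs are short enough to include.

For $\psi\in C_0^\infty(\R)$, take the real part of $\langle\psi,H\psi\rangle$
and the imaginary part of $\langle\psi\tanh x,H\psi\rangle$. This gives
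\begin{equation}\label{apriori}
\begin{gathered}
  \|\psi'\|^2=\Re\langle\psi,H\psi\rangle,
  \\
  \int_\R x^3\tanh x\,|\psi|^2\,\dd x
  \leq\|\psi\|\big(\|H\psi\|+\|\psi'\|\big).
\end{gathered}
\end{equation}
Let $H_0$ be the closure of the restriction of~$H$ to $C_0^\infty(\R)$.
By the first line, $\|(H_0+1)\psi\|\geq\|\psi\|$,
so $H_0+1$ has closed range.
An $L^2$ solution of $-f''\pm ix^3f+f=0$ is smooth and satisfies
$(|f|^2)''=2|f'|^2+2|f|^2\geq0$.
Being convex and integrable on~$\R$, the function $|f|^2$ vanishes.
The lower sign shows that $H_0+1$ is onto,
and the upper sign that $H+1$ is injective.
Hence $H=H_0$ and $H+1$ is invertible.
The adjoint of~$H_0$ is the maximal operator with potential $-ix^3$,
which is $\T H\T$.
Finally, \eqref{apriori} extends to $\Dom(H)$.
So $(H+1)^{-1}$ maps the unit ball to a set on which
$\|\psi\|$, $\|\psi'\|$ and $\int x^3\tanh x\,|\psi|^2$ are bounded.
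Such a set is relatively compact in $L^2(\R)$
by Rellich's criterion~\cite[Thm.~XIII.65]{RS}.

\subsection{Construction of a bounded metric}\label{Sec.metric}

We prove statement~1 by verifying that~\eqref{K} defines a bounded metric.

\emph{Boundedness.}
Put $u:=(x+y)/2$ and $v:=x-y$.
Then $\tau^2=-iv$, $\tau^4=-v^2$ and $xy=u^2+\tau^4/4$, so that
\begin{equation}\label{Kuv}
  K=\frac{e^F}{\tau},
  \quad
  F:=\tfrac3{20}\tau^5-u^2\tau=-\tau\big(u^2+\tfrac3{20}v^2\big).
\end{equation}
Since $\Re\tau=\sqrt{|v|/2}$, we have
\[
  |K(x,y)|\leq|v|^{-1/2}\exp\Big(-\tfrac{3}{20\sqrt2}\,|v|^{5/2}\Big).
\]
The right-hand side is an integrable function of $x-y$.
By Young's inequality, $\Theta$ is bounded.

\emph{The intertwining relation.}
Differentiation in~$u$ removes the singular factor of~$K$:
\[
  \partial_uK=-2u\,e^F.
\]
This function is locally absolutely continuous in~$v$, also across $v=0$.
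Its distributional $v$-derivative is therefore the pointwise one.
Using $\dd\tau/\dd v=-i/(2\tau)$, we find
\[
  \partial_v\partial_uK
  =iu\big(\tfrac34\tau^4-u^2\big)K
  =-iu\big(u^2+\tfrac34v^2\big)K.
\]
Now $\partial_x^2-\partial_y^2=2\partial_u\partial_v$
and $x^3+y^3=2u(u^2+\frac34v^2)$. Hence
\begin{equation}\label{wave}
  (-\partial_x^2-ix^3)K=(-\partial_y^2+iy^3)K
\end{equation}
in the sense of distributions on~$\R^2$.
Testing~\eqref{wave} against $\overline{\phi(x)}\psi(y)$ gives
$\langle H\phi,\Theta\psi\rangle=\langle\phi,\Theta H\psi\rangle$
for $\phi,\psi\in C_0^\infty(\R)$.
As this space is a core and $\Theta$ is bounded,
the identity holds for all $\phi,\psi\in\Dom(H)$.
It says precisely that $\Theta\psi\in\Dom(H^\dagger)$
and that~\eqref{quasi} holds.

\emph{Positivity.}
Call a continuous function~$k$ of two variables a \emph{positive kernel}
if all the finite matrices $(k(x_j,x_l))_{j,l}$ are positive semidefinite.
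By Schur's theorem~\cite{Schur}, the pointwise product
of two positive kernels is a positive kernel.
In particular, $e^k-1=\sum_{n\geq1}k^n/n!$ is a positive kernel if $k$ is.
We also use the Gamma integral
\begin{equation}\label{gamma}
  \zeta^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty e^{-r\zeta}\,r^{\nu-1}\,\dd r,
  \quad \Re\zeta>0,\ \nu>0.
\end{equation}

The exponent in~\eqref{K} equals $E(-ix,iy)$, where
\[
  E(p,q):=\tfrac25(p+q)^{5/2}-pq\,(p+q)^{1/2}
\]
is continuous for $\Re p,\Re q\geq0$.
For $\Re(p+q)>0$ we have
$\partial_pE=p(p+q)^{1/2}-\frac12pq(p+q)^{-1/2}$.
Differentiating once more, we obtain the key identity
\begin{equation}\label{key}
  \partial_q\partial_pE=\frac{pq}{4(p+q)^{3/2}}.
\end{equation}
Define $G(p,q):=E(p,\bar q)-E(p,0)-E(0,\bar q)$,
and let $\Re p,\Re q>0$.
Integrate $\partial_s\partial_tE(sp,t\bar q)$ over the unit square,
using $E(0,0)=0$, and then apply~\eqref{gamma} with $\nu=3/2$.
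The result is
\begin{align*}
  G(p,q)
  &=\frac14\int_0^1\!\!\int_0^1
  \frac{sp^2\;t\bar q^{\,2}}{(sp+t\bar q)^{3/2}}\,\dd s\,\dd t
  \\
  &=\frac1{2\sqrt\pi}\int_0^\infty h_r(p)\,\overline{h_r(q)}\,\sqrt r\,\dd r,
\end{align*}
where $h_r(p):=p^2\int_0^1se^{-rsp}\,\dd s$.
All the integrals converge absolutely,
because $\Re(sp+t\bar q)\geq c(s+t)$ for some $c>0$.
Thus $G$ is a positive kernel on the open right half-plane
and, by continuity, on the closed one.

Returning to real $x$ and~$y$, we have the factorization
\begin{equation}\label{factor}
  K(x,y)=w(x)\,\frac{L(x,y)}{\tau}\,\overline{w(y)},
\end{equation}
where
\[
  w(x):=e^{\frac25(-ix)^{5/2}},
  \qquad
  L(x,y):=e^{G(-ix,-iy)}.
\]
Here $|w(x)|=\exp(-\frac{\sqrt2}5|x|^{5/2})$,
and $L-1$ is a positive kernel.
Passing to the limit in Riemann sums, we get
\begin{equation}\label{L}
  \iint\overline{\varphi(x)}\,L(x,y)\,\varphi(y)\,\dd x\,\dd y
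  \geq\Big|\int\varphi(y)\,\dd y\,\Big|^2
\end{equation}
for every continuous~$\varphi$ of compact support.

Let $\psi\in C_0^\infty(\R)$, $f:=\bar w\psi$
and $\hat f(r):=\int e^{-iry}f(y)\,\dd y$.
For $\delta>0$, use~\eqref{gamma} with $\nu=1/2$ and $\zeta=\delta+i(y-x)$,
and then~\eqref{L} with $\varphi(y)=e^{-iry}f(y)$. This yields
\[
  \iint\frac{\overline{f(x)}L(x,y)f(y)}{\sqrt{\delta+i(y-x)}}\,\dd x\,\dd y
  \geq\int_0^\infty\frac{e^{-\delta r}|\hat f(r)|^2}{\sqrt{\pi r}}\,\dd r.
\]
As $\delta\to0$, the left-hand side tends to $\langle\psi,\Theta\psi\rangle$
by~\eqref{factor} and dominated convergence.
Keeping only $0<r<1$ on the right, we arrive at
\begin{equation}\label{positive}
  \langle\psi,\Theta\psi\rangle
  \geq\frac1{\sqrt\pi}\int_0^1\big|\widehat{\bar w\psi}(r)\big|^2\,\dd r.
\end{equation}
Both sides are continuous in $\psi\in L^2(\R)$,
so~\eqref{positive} holds for every such~$\psi$.
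Since $w$ decays faster than any exponential, $\widehat{\bar w\psi}$ is entire.
If it vanishes on $(0,1)$, then $\bar w\psi=0$, and hence $\psi=0$.
Therefore $\langle\psi,\Theta\psi\rangle>0$ for $\psi\neq0$,
and statement~1 is proved.

\subsection{Completeness of the eigenfunctions}

By Section~\ref{Sec.vectors}, the eigenfunctions of~$H^\dagger$ are complete.
Their complex conjugates are eigenfunctions of~$H$,
because $H^\dagger=\T H\T$. This proves statement~2.

By Section~\ref{Sec.spectrum}, the spectrum is real
and there are no Jordan blocks.
The Wronskian of two eigenfunctions with the same eigenvalue is constant.
It is also integrable by~\eqref{apriori}, so it vanishes.
Thus every eigenvalue is algebraically simple.

\subsection{Singularity of every metric}

Fix $z$ with $\Re z>0$ and $\Im z\neq0$,
and write $z=\eta^2+ia^3$ with $\eta>0$ and $a\in\R\setminus\{0\}$.
For large~$\sigma$ put $\eps:=\sigma^{-5/12}$ and consider
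\[
  \psi(x)=e^{-i\eta\xi/\eps}f(\xi),
  \qquad
  x=\sigma^{1/3}(a+\eps\xi).
\]
In the variable~$\xi$ we have
$H=\sigma[-\eps^2\partial_\xi^2+i(a+\eps\xi)^3]$. Therefore
\begin{equation}\label{scaled}
  (H-\sigma z)\psi=\sigma\eps\,e^{-i\eta\xi/\eps}(A+\eps B)f,
\end{equation}
where
\[
  A:=i(2\eta\,\partial_\xi+3a^2\xi),
  \quad
  B:=-\partial_\xi^2+3ia\xi^2+i\eps\xi^3.
\]
The operator~$A$ annihilates the Gaussian $g(\xi):=e^{-3a^2\xi^2/(4\eta)}$.
Let $\mathcal V$ be the space of functions $Pg$ with $P$ a polynomial.
Since $A(Pg)=2i\eta P'g$, the operator~$A$ has on~$\mathcal V$ the right inverse
\[
  J(Pg)(\xi):=\frac{g(\xi)}{2i\eta}\int_0^\xi P(t)\,\dd t.
\]
The operator~$B$ also preserves~$\mathcal V$.
For an integer $N\geq0$, choose
\[
  f:=\sum_{j=0}^N(-\eps JB)^jg.
\]
Then $\psi\in\Dom(H)$, and the sum telescopes:
\[
  (A+\eps B)f=(-1)^N\eps^{N+1}B(JB)^Ng.
\]
Both $f$ and $B(JB)^Ng$ are polynomials in~$\eps$
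with coefficients in~$\mathcal V$, and $f=g$ at $\eps=0$.
Hence~\eqref{scaled} gives
$\|(H-\sigma z)\psi\|\leq C\sigma\eps^{N+2}\|\psi\|$
for large~$\sigma$, with $C$ depending only on $N$ and~$z$.
Equivalently,
\begin{equation}\label{lower}
  \|(H-\sigma z)^{-1}\|\geq C^{-1}\sigma^{(5N-2)/12}.
\end{equation}
Since $N$ is arbitrary, this proves statement~4.

Already for $N=0$, when $f$ is the Gaussian itself,
\eqref{lower} gives a lower bound of order $\sigma^{-1/6}$.
This contradicts~\eqref{upper},
which would give an upper bound of order~$\sigma^{-1}$.
By Section~\ref{Sec.pseudo}, statement~3 follows.

\section{Concluding remarks}\label{Sec.end}

Statements 1--4 have been obtained without any prior information
on the eigenvalues or eigenfunctions of~$H$.
In particular, Sections~\ref{Sec.spectrum} and~\ref{Sec.metric}
contain a new proof that the spectrum is real.
We have not reproved the later refinements of~\cite{Henry,KSTV},
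namely the exponential growth of the spectral projections and of the resolvent,
and the absence of a Schauder basis of eigenfunctions.

The kernel~\eqref{K} can be found as follows.
In the variables $u^2$ and~$v$, equation~\eqref{wave} reads
$2\,\partial_v\partial_{u^2}K=-i(u^2+\frac34v^2)K$.
The coefficient is linear in~$u^2$,
so a Laplace transform in that variable leaves a first-order equation.
A solution concentrated on one of its characteristics gives~\eqref{Kuv}.
This step is special to cubic potentials,
and we do not know an analogue for higher odd powers.

The construction does extend to $ix^3+\beta x^2+i\alpha x$
with $\alpha,\beta\geq0$, a family whose spectrum is known
to be real~\cite{Shin,Ramond}.
It suffices to multiply~$K$ by $\exp(\beta\tau^3/3-\alpha\tau)$.
This factor has modulus at most one,
and it supplies the additional terms in~\eqref{wave}.
It adds $\frac\beta4(p+q)^{-1/2}+\frac\alpha4(p+q)^{-3/2}$
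to the right-hand side of~\eqref{key},
and by~\eqref{gamma} each of these terms contributes a positive kernel to~$G$.
In particular, the potential $x^2+ix^3$ also has
a bounded metric in closed form.

\end{document}
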